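\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}[theorem]{Condition}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}
\newcommand{\dint}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{Sharp Berry-Esseen bounds throughout the phase diagram of the inhomogeneous Curie-Weiss model}
\author{Claude}
\date{Autonomous unpublished manuscript}
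\maketitle

\begin{abstract}
We determine the order of the Kolmogorov distance between the normalized sum of spins of the inhomogeneous Curie-Weiss model and its limit law, in each part of the phase diagram. In a nonzero field, and in either phase at low temperature, we prove a Berry-Esseen bound with an absolute constant and no assumption on the weights. It gives the rate $n^{-1/2}$ under a first moment condition. In zero field at high temperature, this rate holds if and only if the empirical fourth moment of the weights is $O(\sqrt n)$. This is a special case of a two-sided estimate that is uniform up to the critical point. At the critical point we find the exact rates of convergence to the quartic law and to the laws that arise for power-law weights.
\end{abstract}

\section{Introduction, model and main results}

In the inhomogeneous Curie-Weiss model (ICW), each of $n$ Ising spins carries a positive weight, and the coupling matrix is the rank-one matrix built from these weights. Giardin\`a, Giberti, van der Hofstad and Prioriello~\cite{GGHP} derived the model from the annealed Ising model on generalized random graphs, and proved a central limit theorem for the sum of spins in the uniqueness regime. Together with Dommers, they identified the nonnormal limits at the critical point~\cite{DGGHP}. These depend on the tail of the weight distribution.

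For equal weights, the limit theorems go back to Ellis and Newman~\cite{EN}, and the rate $n^{-1/2}$ was obtained by Stein's method in~\cite{CS,EL}. Temperatures depending on $n$ are treated in~\cite{SZZ,Eic}. For general weights, Dommers and Eichelsbacher~\cite[Theorem~1.3]{DE} proved the rate $n^{-1/2}$ in the uniqueness regime, provided that the third moment of the weights converges. Their constant depends on the temperature, the field and the whole weight sequence. Under a second moment condition they state convergence without a rate, and they leave the coexistence line and the critical point open.

In this paper, we find the exact order of convergence in all of these cases. No third moment condition is needed away from the critical point, and most of our estimates are inequalities for a fixed $n$ and an arbitrary weight vector. We do not use exchangeable pairs. We condition on the Hubbard-Stratonovich field, which makes the spins independent, and we control this field through convexity rather than through moments of the weights.

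The remainder of this section contains the model, the results and a discussion. Section~\ref{sec-tools} collects general tools, and Sections~\ref{sec-universal}, \ref{sec-high} and~\ref{sec-critical} each prove one of the three theorems.

\subsection{The inhomogeneous Curie-Weiss model}

Let $w_1,\ldots,w_n>0$ be weights, which may depend on $n$. Let $\ell_n=\sum_i w_i$, and let $W_n$ be the weight of a uniformly chosen vertex. Sums run over $1\le i\le n$ unless indicated otherwise.

\begin{definition}[Inhomogeneous Curie-Weiss model]
For an inverse temperature $\beta>0$ and a field $h\in\R$, the ICW is the law on $\{-1,1\}^n$ with
$$
\prob(\sigma)\propto\exp\biggl\{\frac12\Bigl(\sum_i a_i\sigma_i\Bigr)^2+hS_n\biggr\},
\qquad a_i=w_i\sqrt{\frac{\beta}{\ell_n}},\qquad S_n=\sum_i\sigma_i .
$$
\end{definition}

Reversing all spins changes the sign of $h$, so we always take $h\ge0$. With the finite size critical value $\beta_{c,n}=\E[W_n]/\E[W_n^2]$, we have
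\be\label{eq-suma}
\theta:=\sum_i a_i^2=\frac{\beta}{\beta_{c,n}},\qquad \sum_i a_i=\sqrt{n\beta\E[W_n]}.
\ee
Write $t(x)=\tanh x$ and $v(x)=1-\tanh^2x$, and set
$$
G(y)=\frac{y^2}{2}-\sum_i\log\cosh(a_iy+h).
$$
Since $G'''(y)=2\sum_i a_i^3(tv)(a_iy+h)$, the function $G'$ is strictly convex on $[0,\infty)$. Also $G'(0)\le0$ and $G'(y)\to\infty$. Hence $G'$ has exactly one positive zero $y_*$ if $h>0$ or $\theta>1$. Otherwise it has none, and we put $y_*=0$. Let
\begin{gather*}
t_i=t(a_iy_*+h),\qquad v_i=1-t_i^2,\qquad V_*=\sum_i v_i,\qquad A=\sum_i a_iv_i,\\
\delta=G''(y_*)=1-\sum_i a_i^2v_i .
\end{gather*}
Then $y_*=\sum_i a_it_i$, and $\delta>0$ unless $(\beta,h)=(\beta_{c,n},0)$. The finite size magnetization $M_n$ and susceptibility $\chi_n$ are given by
$$
\mu:=nM_n=\sum_i t_i,\qquad s^2:=n\chi_n=V_*+\frac{A^2}{\delta}.
$$
These are the quantities used in~\cite{DE}, where $y_*/\sqrt n$ is called $x_n^*$. We study
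$$
X_n=\frac{S_n-nM_n}{\sqrt{n\chi_n}}\qquad\text{and}\qquad X_n^+=\frac{|S_n|-nM_n}{\sqrt{n\chi_n}}.
$$
The following condition is only used to turn our inequalities into asymptotic rates.

\begin{condition}[Convergence of the weights]\label{cond}
There is a random variable $W$ for which
\begin{enumerate}[(i)]
\item $W_n\to W$ in distribution and $\E[W_n]\to\E[W]\in(0,\infty)$,
\item $\E[W_n^2]\to\E[W^2]<\infty$.
\end{enumerate}
\end{condition}

Under (i) we put $\beta_c=\E[W]/\E[W^2]$, which is zero if $\E[W^2]=\infty$. The standard example is the power-law sequence
\be\label{eq-power}
w_i=c_w(n/i)^{1/(\tau-1)},\qquad c_w>0,
\ee
which satisfies (i) for $\tau>2$ and (ii) for $\tau>3$. The third moment condition of~\cite{DE} requires $\tau>4$.

\subsection{Main results}

We write $d_K(X,X')=\sup_x|\prob(X\le x)-\prob(X'\le x)|$. The letters $Z,Z'$ denote standard normal variables, independent of each other and of everything else, with density $\phi$ and distribution function $\Phi$. The symbol $\asymp$ means that the ratio of the two sides lies between two positive constants.

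The first theorem covers every case in which $M_n>0$.

\begin{theorem}[Berry-Esseen bound with an absolute constant]\label{thm-universal}
There are absolute constants $c,C>0$ such that the following holds for all $n$, all weights and all $\beta>0$. If $h>0$ or $\beta>\beta_{c,n}$, then
\be\label{eq-main1}
d_K(X_n^+,Z)\le\frac{C}{\sqrt n}\biggl(\frac1{\sqrt{\chi_n}}+\frac{\sqrt{\chi_n}}{M_n}\biggr).
\ee
If $h>0$, then also
\be\label{eq-main2}
d_K(X_n,Z)\le\frac{C(1+1/h)}{\sqrt{n\chi_n}}\le\frac{C(1+1/h)\,e^{h+\beta\E[W_n]}}{\sqrt n}.
\ee
Both distances are at least $c\min\{1,(n\chi_n)^{-1/2}\}$.
\end{theorem}

For $\beta\le\beta_{c,n}$ we identify the distance up to constants, including the case of a small or vanishing field. The lower bound holds for every choice of centering and scaling.

\begin{theorem}[Exact order up to the critical temperature]\label{thm-high}
Let $K\ge1$. Suppose that $\beta\le\beta_{c,n}$, $\beta\E[W_n]\ge1/K$, $0\le h\le K$ and $(\beta,h)\ne(\beta_{c,n},0)$. Let
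$$
\Gamma_n=\frac{1}{\delta^{3/2}}\sum_i a_i^3t_iv_i+\frac1{\delta^2}\sum_i a_i^4v_i .
$$
Then, with constants depending only on $K$,
\be\label{eq-main3}
d_K(X_n,Z)\asymp\inf_{N\text{ normal}}d_K(S_n,N)\asymp\min\Bigl\{1,\ \frac1{\sqrt{n\chi_n}}+\Gamma_n\Bigr\}.
\ee
\end{theorem}

For the critical point, let $F(x)=x^2/2-\log\cosh x$. Let $Q$ and, for $3<\tau<5$, $Q_\tau$ have densities proportional to
$$
e^{-u^4/12}\qquad\text{and}\qquad e^{-g_\tau(u)},\quad g_\tau(u)=\sum_{i=1}^\infty F\bigl(i^{-1/(\tau-1)}u\bigr),
$$
respectively. Up to scaling, these are the limit laws found in~\cite{DGGHP}. As in that paper, we work at $\beta=\beta_{c,n}$.

\begin{theorem}[Exact order at the critical point]\label{thm-critical}
Let $h=0$ and $\beta=\beta_{c,n}$.
\begin{enumerate}[(a)]
\item If $\E[W_n^2]\le K\E[W_n]^2$, then, with constants depending only on $K$,
$$
d_K\biggl(\frac{\E[W_n^4]^{1/4}}{\E[W_n]}\,\frac{S_n}{n^{3/4}},\,Q\biggr)\asymp\frac1{\sqrt n}\,\frac{\E[W_n^6]}{\E[W_n^4]^{3/2}}.
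$$
\item For the weights~\eqref{eq-power} with $3<\tau<5$, with constants depending only on $\tau$,
$$
d_K\biggl(\frac{\tau-2}{\tau-1}\,\frac{S_n}{n^{(\tau-2)/(\tau-1)}},\,Q_\tau\biggr)\asymp n^{-\min\{\tau-3,\,5-\tau\}/(\tau-1)}.
$$
\end{enumerate}
\end{theorem}

At a fixed noncritical point, the first two theorems give the following.

\begin{corollary}[Rates for fixed parameters]\label{cor}
Fix $\beta>0$ and $h\ge0$, and let $n\to\infty$.
\begin{enumerate}[(a)]
\item If $h>0$ and $\sup_n\E[W_n]<\infty$, then $d_K(X_n,Z)\asymp n^{-1/2}$.
\item If $h=0$, Condition~\ref{cond}(i) holds and $\beta>\beta_c$, then $d_K(X_n^+,Z)\asymp n^{-1/2}$. The same is true for $X_n$ conditioned on $S_n>0$.
\item If $h=0$, Condition~\ref{cond}(i)--(ii) holds and $\beta<\beta_c$, then
$$
d_K(X_n,Z)\asymp\frac1{\sqrt n}+\frac{\E[W_n^4]}{n}.
$$
\end{enumerate}
\end{corollary}

\subsection{Discussion}

\paragraph{Moment conditions.}
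In Corollary~\ref{cor}(c), the rate is $n^{-1/2}$ if and only if $\E[W_n^4]=O(\sqrt n)$. A bounded moment of order $8/3$ suffices, because $\sum_i w_i^4\le(\sum_i w_i^{8/3})^{3/2}$. No smaller order suffices, since for the weights~\eqref{eq-power} with $3<\tau<11/3$ the rate is $n^{-2(\tau-3)/(\tau-1)}$.

The third moment does matter for bounds that are uniform in $h$. Take~\eqref{eq-power} with $3<\tau<4$, $\beta<\beta_c$ and $h=1/w_1$. The fixed point equation gives $\tanh h\le y_*/\sum_i a_i\le h/(1-\theta)$, so that $a_1y_*\asymp1$. By Theorem~\ref{thm-high}, the distance is then at least of order $a_1^3\asymp\E[W_n^3]/\sqrt n$.

\paragraph{Critical rates for power laws.}
For the weights~\eqref{eq-power}, Theorem~\ref{thm-critical} gives the following orders:
$$
\renewcommand{\arraystretch}{1.6}
\begin{array}{c|c|c|c|c|c}
3<\tau\le4&4\le\tau<5&\tau=5&5<\tau<7&\tau=7&\tau>7\\\hline
n^{-\frac{\tau-3}{\tau-1}}&n^{-\frac{5-\tau}{\tau-1}}&(\log n)^{-3/2}&n^{-\frac{3(\tau-5)}{2(\tau-1)}}&n^{-1/2}\log n&n^{-1/2}
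\end{array}
$$

\paragraph{Origin of the method.}
Adding a Gaussian to the spin sum is the classical device of~\cite{EN}, and it is applied to the ICW in~\cite{GGHP,DGGHP,DE}. The convexity of $G'$ is the property behind the GHS inequality, see~\cite{EMN}. For equal weights, Barhoumi-Andr\'eani, Butzek and Eichelsbacher~\cite{BBE} obtain rates by replacing the conditionally independent sum by a Gaussian, and we start from the same replacement. What we add are the estimates that remove the dependence on the weights and the parameters, and the lower bounds.

\paragraph{Bounds for other Ising models.}
In a fixed nonzero field, the Lee-Yang theorem gives quantitative central limit theorems for general ferromagnets, standardized by the exact mean and variance~\cite{LPRS,MS}. That approach also needs no moments of the weights. Its errors involve $n$ as well as the variance, for example through a factor $\log n$ in~\cite{MS}. In~\eqref{eq-main2} the standardization is explicit and the order is optimal, uniformly in $\beta$ and the weights.

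The high temperature bounds of Lee, Deb and Mukherjee~\cite{LDM} apply to $S_n$ when the constant vector is an approximate eigenvector of the coupling matrix, which fails here when $W$ is not constant. Optimal rates for subcritical models on $\mathbb Z^d$ were recently proved in~\cite{GP,LSXX}.

\paragraph{What is not proved.}
When the parameters approach the critical point with $\beta>\beta_{c,n}$, the bound~\eqref{eq-main1} remains valid, but we do not prove a matching lower bound. We also do not treat the annealed or quenched Ising model on the random graph itself.

\section{The auxiliary field and two approximation lemmas}\label{sec-tools}

Let $Y$ be the sum of $\sum_i a_i\sigma_i$ and an independent standard normal variable. The joint density of $(\sigma,Y)$ is proportional to $\exp\{-y^2/2+\sum_i(a_iy+h)\sigma_i\}$. Hence $Y$ has density proportional to $e^{-G}$. Given $Y=y$, the spins are independent, and $S_n$ has mean and variance
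$$
m(y)=\sum_i t(a_iy+h),\qquad V(y)=\sum_i v(a_iy+h).
$$
In particular $m(y_*)=\mu$ and $V(y_*)=V_*$.

We use the nonuniform Berry-Esseen inequality of Bikelis~\cite{Bik}, see also~\cite{ChenShao}: if the $\xi_i$ are independent and centered with $\sum_i\E[\xi_i^2]=1$, then
$|\prob(\sum_i\xi_i\le x)-\Phi(x)|\le C(1+|x|)^{-3}\sum_i\E|\xi_i|^3$, with $C$ absolute. A centered spin is bounded by $2$, so
\be\label{eq-bikelis}
\biggl|\prob(S_n\le x\mid Y=y)-\Phi\biggl(\frac{x-m(y)}{\sqrt{V(y)}}\biggr)\biggr|
\le\frac{C}{\sqrt{V(y)}}\biggl(1+\frac{|x-m(y)|}{\sqrt n}\biggr)^{-3},
\ee
where we also used $V(y)\le n$.

From $v'=-2tv$ we get
\be\label{eq-v}
e^{-2|x'|}v(x)\le v(x+x')\le e^{2|x'|}v(x).
\ee
Since $y_*\le\sum_i a_i$, Jensen's inequality and~\eqref{eq-suma} then give
\be\label{eq-jensen}
V_*\ge n\,e^{-2h-2\beta\E[W_n]},\qquad A\ge e^{-2h-2\theta}\sum_i a_i .
\ee
If $d_W$ denotes the Wasserstein distance, defined by $1$-Lipschitz test functions, then for $b>0$,
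\be\label{eq-smooth}
d_K(T+bZ',T'+bZ')\le\min\{d_K(T,T'),\,d_W(T,T')/b\}.
\ee
For lower bounds we use that $|\E f(T)-\E f(T')|\le d_K(T,T')\int|f'|$. In the next two lemmas, $C$ depends only on the given constants $c_0,C_0>0$.

\begin{lemma}\label{lem-strip}
Let $\xi$ be a random vector in $\R^2$ with density at most $C_0e^{-c_0|x|^2}$, and let $\mathbf e$ be a unit vector. If $|T-\mathbf e\cdot\xi|\le\eta e^{C_0|\xi|}$, then $d_K(T,\mathbf e\cdot\xi)\le C\eta$.
\end{lemma}

\begin{proof}
Suppose that $k-1\le|\xi|<k$ and that exactly one of $T$ and $\mathbf e\cdot\xi$ is at most $x$. Then $|\mathbf e\cdot\xi-x|\le\eta e^{C_0k}$, so $\xi$ lies in a set of area at most $4k\eta e^{C_0k}$ on which its density is at most $C_0e^{-c_0(k-1)^2}$. Now sum over $k\ge1$.
\end{proof}

\begin{lemma}\label{lem-density}
Let $p$ and $p_0$ be probability densities on $\R$ proportional to $e^{-g}$ and $e^{-g_0}$, where $g=g_0+\eta R$ and $0<\eta\le C_0$. Suppose that $\min\{g,g_0\}\ge c_0u^2-C_0$ and $|g_0|+|R|\le C_0e^{C_0|u|}$. Then $\int|p-p_0|\le C\eta$. If $g_0$ is fixed, $\eta\to0$ and $R\to R_\infty$ pointwise, then
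$$
\frac{p-p_0}{\eta}\longrightarrow-\Bigl(R_\infty-\int R_\infty p_0\Bigr)p_0\qquad\text{in }L^1(\R).
$$
\end{lemma}

\begin{proof}
We have $|e^{-g}-e^{-g_0}|\le\eta|R|e^{C_0-c_0u^2}$. Both normalizing integrals are bounded below, because $g$ and $g_0$ are bounded on $[-1,1]$. This gives the first claim. By dominated convergence, $(e^{-g}-e^{-g_0})/\eta\to-R_\infty e^{-g_0}$ in $L^1$, which gives the second.
\end{proof}

\section{A bound with an absolute constant, proof of Theorem~\ref{thm-universal}}\label{sec-universal}

In this section $y_*>0$, and $c,C$ are absolute constants that may change between occurrences. We first compare the mean-field quantities with each other. We then study $|Y|$ and the sign of $Y$ separately. Put
$$
z_i=a_iy_*,\qquad r=y_*\sqrt\delta,\qquad \kappa=\frac{A}{\sqrt\delta},\qquad \eps=\frac1s+\frac s\mu .
$$
Then $s^2=V_*+\kappa^2$ and $\kappa r=\sum_i z_iv_i$, and the right-hand side of~\eqref{eq-main1} is $C\eps$.

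\subsection{Inequalities between the mean-field quantities}

\begin{lemma}\label{lem-mf}
The following inequalities hold:
\begin{enumerate}[(a)]
\item $\sum_i z_i\min\{1,h+z_i^3\}\le Cr^2$, and in particular $\#\{i:z_i\ge1\}\le Cr^2$;
\item $1+\kappa/r\le s\eps$ and $n/\mu\le s\eps$;
\item $hs^2\le\mu$;
\item $s/V_*\le C\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q(z)=t(z+h)-zv(z+h)$ and $q_i=q(z_i)$. From $y_*=\sum_i a_it_i$ and the definition of $\delta$,
\be\label{eq-q}
r^2=\sum_i z_iq_i,\qquad \mu=\kappa r+\sum_i q_i .
\ee
We have $q(0)=\tanh h$ and $q'(z)=2z(tv)(z+h)$. Thus $q$ increases on $[0,\infty)$, and $q'(z)\ge cz^2$ when $h,z\le1$. It follows that $q(z)\ge c\min\{1,h+z^3\}$, which proves (a).

As $z_i$ increases, $q_i$ increases and $v_i$ decreases. Chebyshev's sum inequality therefore gives
$$
\frac{\sum_i z_iv_i}{V_*}\le\frac1n\sum_i z_i\le\frac{\sum_i z_iq_i}{\sum_i q_i},
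$$
that is, $(\kappa/r)\sum_i q_i\le V_*$. By~\eqref{eq-q}, $\mu\kappa/r\le\kappa^2+V_*=s^2$. Moreover $n=V_*+\sum_i t_i^2\le s^2+\mu$. Since $s\eps=1+s^2/\mu$, this proves (b).

The inequality $t(x)\ge xv(x)$ for $x\ge0$ gives $q_i\ge hv_i$. By~\eqref{eq-q}, first $r\ge h\kappa$ and then $\mu\ge h\kappa^2+hV_*$. This is (c).

For (d), the Cauchy-Schwarz inequality gives $\kappa^2\le V_*r^{-2}\sum_i z_i^2v_i$, and we have $z_i^2v_i\le\min\{z_i,1\}$. If $h\ge1$, or if at least half of the $z_i$ are at least $1$, then (a) shows that $\sum_i z_i^2v_i\le Cr^2$. In that case $s^2\le CV_*$, so $s/V_*\le C/s$. Otherwise $V_*\ge nv(2)/2\ge c\mu$, so $s/V_*\le Cs/\mu$.
\end{proof}

For $u\ge-r$, let $y=y_*+u/\sqrt\delta=y_*(1+u/r)\ge0$ and define
$$
g(u)=G(y)-G(y_*),\qquad \psi(u)=m(y)-\mu .
$$
Then $g(0)=g'(0)=0$, $g''(0)=1$ and $g'''\ge0$. The function $\psi$ is increasing and concave, with $\psi(0)=0$ and $\psi'(0)=\kappa$.

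\begin{lemma}\label{lem-shape}
For $|u|\le r/2$ we have $g'''(u)\le C/r$. For all $u\ge-r$,
\be\label{eq-shape}
g(u)\ge cu^2,\qquad |\psi(u)-\kappa u|\le Cs\eps\,u^2 .
\ee
\end{lemma}

\begin{proof}
Let $\lambda=1+u/r$. With $t$ and $v$ evaluated at $\lambda z_i+h$,
$$
g'''(u)=\frac2{r^3}\sum_i z_i^3\,tv,\qquad \psi'(u)=\frac1r\sum_i z_i\,v,\qquad \psi''(u)=-\frac2{r^2}\sum_i z_i^2\,tv .
$$
For $1/2\le\lambda\le3/2$ and $z\ge0$,
$$
z^2(tv)(\lambda z+h)\le4z^2e^{-z}\min\{1,h+2z\}\le C\min\{1,h+z^3\}.
$$
The bound on $g'''$ now follows from Lemma~\ref{lem-mf}(a).

Consequently $g''\ge1/2$ on $[-c_1r,\infty)$ for an absolute constant $c_1\in(0,1/2)$, and $g(u)\ge u^2/4$ there. Since $g'\le0$ on $[-r,0]$, for $-r\le u\le-c_1r$ we get $g(u)\ge g(-c_1r)\ge c_1^2u^2/4$.

By Cauchy-Schwarz, $(\psi'')^2\le2\psi'g'''$. For $|u|\le r/2$ this gives $|(\sqrt{\psi'})'|\le C/\sqrt r$, and hence
$$
|\psi'(u)-\kappa|\le C|u|\sqrt{\kappa/r}+Cu^2/r\le C(1+\kappa/r)|u| .
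$$
For $u\ge r/2$, concavity gives $0\le\kappa u-\psi(u)\le\kappa u\le2(\kappa/r)u^2$. For $-r\le u\le-r/2$, concavity, \eqref{eq-v} and Lemma~\ref{lem-mf}(a) give
\begin{align*}
0\le\kappa u-\psi(u)\le\sum_i\bigl(t(z_i+h)-t(h)\bigr)&\le e^2\sum_i z_iv_i+\#\{i:z_i\ge1\}\\
&\le C(\kappa r+r^2)\le C(1+\kappa/r)u^2 .
\end{align*}
In all three ranges, Lemma~\ref{lem-mf}(b) completes the proof.
\end{proof}

\subsection{Modulus and sign of the auxiliary field}

For $y\ge0$, let
$$
\Lambda(y)=G(-y)-G(y)=\sum_i\log\frac{\cosh(a_iy+h)}{\cosh(a_iy-h)} .
$$
The density of $|Y|$ is proportional to $e^{-G}(1+e^{-\Lambda})$, and
$$
\pi(y):=\prob(Y<0\mid |Y|=y)\le e^{-\Lambda(y)}.
$$

\begin{lemma}\label{lem-modulus}
Let $U=\sqrt\delta\,(|Y|-y_*)$. Then $\E[U^2]\le C$ and $d_K(U,Z)+d_W(U,Z)\le C/r$.
\end{lemma}

\begin{proof}
The density of $U$ is proportional to $e^{-g(u)}k(u)\ind{u>-r}$, where
$$
k(u)=\frac{1+e^{-\Lambda(y)}}{1+e^{-\Lambda(y_*)}}\in[1/2,2].
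$$
The function $\Lambda$ is nondecreasing and vanishes at $0$. It is concave, because $v(x+h)\le v(x-h)$ for $x\ge0$. Hence $y\Lambda'e^{-\Lambda}\le\Lambda e^{-\Lambda}\le1$, and $|k(u)-1|\le2|u|/r$ for $|u|\le r/2$. Together with Lemma~\ref{lem-shape}, this gives
$$
\bigl|e^{-g(u)}k(u)\ind{u>-r}-e^{-u^2/2}\bigr|\le\frac Cr\bigl(|u|+|u|^3\bigr)e^{-cu^2}
$$
for $|u|\le r/2$. For $|u|>r/2$ the same bound follows from~\eqref{eq-shape} and $1\le2|u|/r$. If $r$ exceeds a large absolute constant $r_0$, the density of $U$ therefore differs from $\phi$ by at most $Cr^{-1}e^{-cu^2}$, and all claims follow.

If $r\le r_0$, it suffices to bound $\E[U^2]$. We have $U\ge-r_0$. For $u\ge0$ we have $g'(u)\ge u$, so
$\int_0^\infty u^2e^{-g}\le\int_0^\infty ug'e^{-g}=\int_0^\infty e^{-g}$. Hence $\E[U^2\ind{U>0}]\le4$.
\end{proof}

The event $\{Y<0\}$ need not be rare. The next lemma shows that it is rare whenever it has a large effect on $|m(Y)|$. For $y\ge0$, let $D(y)=m(y)-|m(-y)|$.

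\begin{lemma}\label{lem-sign}
For $y\ge0$ we have $0\le V(-y)-V(y)\le2D(y)$. Moreover, with $J=[y_*/2,3y_*/2]$,
$$
\E\bigl[D(|Y|)\ind{Y<0}\bigr]\le Cs\eps,\qquad \sup_J\pi\cdot\sup_JD\le Cs\eps .
$$
\end{lemma}

\begin{proof}
For $x\ge0$, write $\bar x=\tanh x$ and $\bar h=\tanh h$. Then
\begin{align*}
t(h+x)-t(h-x)&=\frac{2\bar x(1-\bar h^2)}{1-\bar x^2\bar h^2}\in[0,2\bar x],\\
t(h+x)+t(h-x)&=\frac{2\bar h(1-\bar x^2)}{1-\bar x^2\bar h^2}\in[0,2\bar h].
\end{align*}
Sum each line over $x=a_iy$. The smaller of the two sums is $D(y)$, while $V(-y)-V(y)$ is the sum of the products of the two lines. This proves the first claim. With $B(y)=\sum_i\tanh(a_iy)$, it also shows that
$$
D(y)\le2\min\{B(y),n\bar h\},\qquad \mu\le B(y_*)+n\bar h .
$$
Furthermore, $\cosh(x+h)/\cosh(x-h)=(1+\bar x\bar h)/(1-\bar x\bar h)$, so that $\Lambda\ge2\bar hB$.

The function $B$ is increasing and concave, with $B(0)=0$. If $y\ge y_*/2$ or $\bar h\ge1/2$, we thus have $B(y)+n\bar h\ge\mu/2$, and hence
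\be\label{eq-piD}
D(y)\le\frac{8n}{\mu}\,\bar hB(y),\qquad \pi(y)\le e^{-2\bar hB(y)} .
\ee
In this case $\pi(y)D(y)\le Cn/\mu\le Cs\eps$. On $J$, the ratio $B(y)/B(y_*)$ lies in $[1/2,3/2]$, so~\eqref{eq-piD} also gives the bound on the product of the suprema.

If $y<y_*/2$ and $\bar h<1/2$, then $u<-r/2$ and $h<1$. By Lemma~\ref{lem-mf}(a) and (b),
$$
D(y)\le2\sum_i\min\{z_i,1\}\le C(\kappa r+r^2)\le Cs\eps\,u^2 .
$$
Hence $\pi D\le Cs\eps(1+u^2)$ everywhere, and we conclude with $\E[U^2]\le C$.
\end{proof}

\subsection{Combining the estimates}

\begin{proof}[Proof of Theorem~\ref{thm-universal}]
For~\eqref{eq-main1} we may assume that $\eps\le1$. We first replace $S_n$ by $m(Y)+\sqrt{V_*}Z'$. Given $Y=y$, the Kolmogorov distance between these two variables is at most
$$
\frac{C}{\sqrt{V_*}}+\frac{C|V(y)-V_*|}{V_*}.
$$
Indeed, this is trivial if $V(y)<V_*/2$, and otherwise it follows from~\eqref{eq-bikelis} and a comparison of two normal laws with equal means.

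For $y\ge0$, the differences $t(a_iy+h)-t_i$ all have the same sign, so $|V(y)-V_*|\le2|m(y)-\mu|$. By Lemmas~\ref{lem-shape}--\ref{lem-sign},
$$
\E|V(Y)-V_*|\le2\E|\psi(U)|+2\E\bigl[D(|Y|)\ind{Y<0}\bigr]\le C(\kappa+s\eps)\le Cs .
$$
Since $\sqrt{V_*}\le s$, Lemma~\ref{lem-mf}(d) yields
\be\label{eq-step1}
d_K\bigl(S_n,\,m(Y)+\sqrt{V_*}Z'\bigr)\le Cs/V_*\le C\eps .
\ee

Next, let $T=|m(Y)|-\mu=\psi(U)-D(|Y|)\ind{Y<0}$. We claim that
\be\label{eq-step2}
d_K\bigl(T+\sqrt{V_*}Z',\,\kappa Z+\sqrt{V_*}Z'\bigr)\le C\eps .
\ee
Lemmas~\ref{lem-mf}--\ref{lem-sign} give $d_W(T,\kappa Z)\le C(s\eps+\kappa/r)\le Cs\eps$. By~\eqref{eq-smooth}, this proves the claim when $V_*\ge s^2/2$.

Suppose instead that $\kappa^2\ge s^2/2$. Then $1/r\le s\eps/\kappa\le2\eps$. Extend $\psi$ continuously to $u<-r$ with slope $\kappa$. It remains increasing and still satisfies the second bound in~\eqref{eq-shape}. Lemmas~\ref{lem-modulus} and~\ref{lem-strip} give
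$$
d_K(\psi(U),\kappa Z)\le d_K(U,Z)+d_K(\psi(Z)/\kappa,Z)\le C\eps .
$$
Let $\pi_J$ and $D_J$ be the suprema in Lemma~\ref{lem-sign}. For every $x$,
\begin{align*}
0\le\prob(T\le x)-\prob(\psi(U)\le x)&\le\prob(|U|>r/2)+\pi_J\,\prob\bigl(x<\psi(U)\le x+D_J\bigr)\\
&\le C/r+\pi_J(D_J/\kappa+C\eps)\le C\eps .
\end{align*}
Thus $d_K(T,\kappa Z)\le C\eps$, and~\eqref{eq-step2} follows from~\eqref{eq-smooth} in this case as well.

By the symmetry of $Z'$, the variables $|m(Y)+\sqrt{V_*}Z'|$ and $|\mu+T+\sqrt{V_*}Z'|$ have the same law. Taking absolute values at most doubles $d_K$, so~\eqref{eq-step1} and~\eqref{eq-step2} give $d_K(|S_n|,|\mu+sZ|)\le C\eps$. Since $\prob(\mu+sZ<0)\le s/\mu$, we obtain~\eqref{eq-main1}.

Now let $h>0$. Spin reversal gives $\prob(S_n=-k)=e^{-2hk}\prob(S_n=k)$. By~\eqref{eq-main1},
$$
d_K(X_n,X_n^+)\le\prob(S_n<0)\le\E\bigl[e^{-2h|S_n|}\bigr]\le e^{-h\mu}+\prob(|S_n|\le\mu/2)\le e^{-h\mu}+C\eps .
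$$
Lemma~\ref{lem-mf}(c) shows that $\eps\le(1+1/h)/s$ and $e^{-h\mu}\le e^{-h^2s^2}\le1/(hs)$. This proves the first inequality in~\eqref{eq-main2}. The second follows from~\eqref{eq-jensen}.

Finally, $X_n$ and $X_n^+$ take values in a lattice of span $1/s$. This lattice misses an open subinterval of $[0,1]$ of length $\frac12\min\{1,1/s\}$, which gives the lower bound.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}(a) and (b)]
Part (a) follows from Theorem~\ref{thm-universal}, since $\chi_n\le1/h$ by Lemma~\ref{lem-mf}(c).

For (b), let $\tilde W=W\sqrt{\beta/\E[W]}$, so that $\E[\tilde W^2]>1$. By monotone convergence, there is an $x_0>0$ with $\E[\tilde W\tanh(x_0\tilde W)]>x_0$. By Fatou's lemma, $G'(x_0\sqrt n)<0$ for large $n$, and then $y_*>x_0\sqrt n$. Hence a positive fraction of the $z_i$ is bounded away from zero. It follows that $\mu/n$ and, by Lemma~\ref{lem-mf}(a), $r^2/n$ are bounded below. As $\kappa\le n/r$, and in view of~\eqref{eq-jensen}, we get $M_n\asymp\chi_n\asymp1$. Theorem~\ref{thm-universal} now gives the claim for $X_n^+$, and also $\prob(S_n=0)=O(n^{-1/2})$. The law of $S_n$ given $S_n>0$ is that of $|S_n|$ given $S_n\neq0$, so the upper bound carries over. The lattice lower bound applies unchanged.
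\end{proof}

\section{Exact order up to the critical temperature, proof of Theorem~\ref{thm-high}}\label{sec-high}

From now on $\theta\le1$, $\beta\E[W_n]\ge1/K$ and $0\le h\le K$, and constants may depend on $K$. In Section~\ref{sec-linear} we approximate $S_n$ by a linear function of $Y$ plus independent Gaussian noise. That subsection includes the critical point, where $\delta=0$. In Section~\ref{sec-lower} we show that the noise cannot hide the deviation of $Y$ from normality.

\subsection{Linearization}\label{sec-linear}

We rescale the field by $L\ge1$, where
$$
L^{-2}=\max\Bigl\{\delta,\ \Bigl(\sum_i a_i^4v_i\Bigr)^{1/2}\Bigr\}.
$$
In place of the definitions of Section~\ref{sec-universal}, we now set, for $u\in\R$,
$$
U=\frac{Y-y_*}{L},\quad g(u)=G(y_*+Lu)-G(y_*),\quad \psi(u)=m(y_*+Lu)-\mu,\quad \kappa=LA .
$$
Let $p\propto e^{-g}$ be the density of $U$. We also write $\alpha_i=La_i$, $x_i=a_iy_*+h$ and
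$$
\gamma_3=\sum_i\alpha_i^3t_iv_i,\qquad \gamma_4=\sum_i\alpha_i^4v_i,\qquad \gamma=\gamma_3+\gamma_4 .
$$
By definition,
\be\label{eq-L}
\max\{L^2\delta,\gamma_4\}=1,\qquad g''(0)=L^2\delta=L^2(1-\theta)+\sum_i\alpha_i^2t_i^2 .
\ee
In particular $\sum_i\alpha_i^2t_i^2\le1$. Therefore $\alpha_i^4=\alpha_i^4v_i+\alpha_i^4t_i^2\le1+\alpha_i^2$, so $\alpha_i\le3/2$. By Cauchy-Schwarz, $\gamma_3\le1$ and $\gamma\le2$. Moreover,
\be\label{eq-dich}
\text{either }\ L^2\delta=1\text{ and }\gamma=\Gamma_n,\qquad\text{or }\ \gamma\ge1\text{ and }\Gamma_n>1,
\ee
where $\Gamma_n=\infty$ at the critical point. Finally, $\beta\E[W_n]\le\theta\le1$, so~\eqref{eq-jensen} gives
\be\label{eq-kappa}
V_*\ge cn,\qquad \kappa\ge cL\sqrt n,\qquad \rho:=\frac{\kappa}{\sqrt{\kappa^2+V_*}}\ge c .
\ee

\begin{lemma}\label{lem-g}
For all $u\in\R$ we have $g(u)\ge cu^2-C$ and $p(u)\le Ce^{-cu^2}$. Furthermore,
\be\label{eq-gder}
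|g^{(k)}(u)|\le C\gamma e^{4|u|}\quad(k=3,4,5),\qquad 5g'''(0)+g^{(4)}(0)\ge\gamma .
\ee
\end{lemma}

\begin{proof}
By~\eqref{eq-v} and $\alpha_i\le3/2$,
\be\label{eq-tv}
e^{-3|u|}v_i\le v(x_i+\alpha_iu)\le e^{3|u|}v_i,\qquad |(tv)(x_i+\alpha_iu)|\le(t_i+\alpha_i)v_ie^{4|u|}.
\ee
We have $g'''(u)=2\sum_i\alpha_i^3(tv)(x_i+\alpha_iu)$, $(tv)'=v(1-3t^2)$ and $|(tv)''|\le Cv$. This gives the upper bounds in~\eqref{eq-gder}. It also gives $g'''(0)=2\gamma_3$ and $g^{(4)}(0)\ge2\gamma_4-9\gamma_3$, and hence the lower bound.

By Taylor's formula,
$$
\frac{g(u)}{u^2}=\frac{L^2(1-\theta)}2+\sum_i\alpha_i^2\int_0^1(1-\lambda)\tanh^2(x_i+\lambda\alpha_iu)\dint\lambda .
$$
Let $|u|\ge1$. The maximum of $|x_i+\lambda\alpha_iu|$ over $\lambda\in[0,1/2]$ is at least $\max\{x_i,\alpha_i/4\}$. The modulus of an affine function on $[0,1/2]$ is at least half its maximum on a subinterval of length $1/8$. Hence the integral is at least $c(t_i^2+\alpha_i^2)$, and~\eqref{eq-L} gives $g(u)\ge c(L^2\delta+\gamma_4)u^2\ge cu^2$. On $[-1,1]$ we have $0\le g\le C$, by~\eqref{eq-L} and~\eqref{eq-gder}. The bounds on $g$ and $p$ follow.
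\end{proof}

\begin{proposition}\label{prop-linear}
Let $\eta=\kappa^{-1}\sum_i\alpha_i^2(t_i+\alpha_i)v_i$. Then
$$
d_K\bigl(S_n-\mu,\ \kappa U+\sqrt{V_*}Z'\bigr)\le C\Bigl(\frac1\kappa+\eta\Bigr),
\qquad \eta\le C\min\Bigl\{\sqrt{\frac\gamma\kappa},\ \frac1{\sqrt n}\Bigr\}.
$$
\end{proposition}

\begin{proof}
By~\eqref{eq-tv} and~\eqref{eq-kappa}, $V(y_*+Lu)\ge cne^{-3|u|}$ and $\psi'(u)\ge\kappa e^{-3|u|}$. By Lemma~\ref{lem-g}, therefore,
$$
\frac{p(u)}{\sqrt{V(y_*+Lu)}}\le\frac{C\psi'(u)}{\kappa\sqrt n}.
$$
Integrating~\eqref{eq-bikelis} and using $\psi(u)$ as the variable of integration, we get
$$
d_K\bigl(S_n-\mu,\ \psi(U)+\sqrt{V(Y)}Z'\bigr)\le\sup_x\frac{C}{\kappa\sqrt n}\int\Bigl(1+\frac{|x-\psi(u)|}{\sqrt n}\Bigr)^{-3}\psi'(u)\dint u\le\frac C\kappa .
$$
By~\eqref{eq-L}, the vector with entries $\alpha_i(t_i+\alpha_i)v_i$ has Euclidean norm at most $2$. Thus~\eqref{eq-tv} gives
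$$
\Bigl|\frac{\rm d}{{\rm d}u}V(y_*+Lu)\Bigr|\le4\sqrt n\,e^{4|u|},\qquad |\psi''(u)|\le2\kappa\eta\,e^{4|u|}.
$$
Since $V_*\ge cn$, it follows that
\be\label{eq-lin}
\bigl|\sqrt{V(Y)}-\sqrt{V_*}\bigr|\le Ce^{5|U|},\qquad |\psi(U)-\kappa U|\le C\kappa\eta\,e^{5|U|}.
\ee
After division by $\sqrt{\kappa^2+V_*}$, Lemma~\ref{lem-strip} with $\xi=(U,Z')$ and $\mathbf e=(\rho,\sqrt{1-\rho^2})$ proves the first claim.

For the second, we apply Cauchy-Schwarz in two ways. Using $\sum_i\alpha_iv_i=\kappa$ and $t_i+\alpha_i\le3$, we get $\kappa\eta\le\sqrt{3\kappa\gamma}$. Using $\sum_i\alpha_i^2\le L^2$, we get $\kappa\eta\le2L$, and we conclude by~\eqref{eq-kappa}.
\end{proof}

\subsection{Distance from the normal family}\label{sec-lower}

\begin{lemma}\label{lem-rigid}
Let $T=\rho U+\sqrt{1-\rho^2}Z'$. Then $d_K(T,Z)\le C\gamma$, and $d_K(T,N)\ge c\gamma$ for every normal random variable $N$.
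\end{lemma}

\begin{proof}
The upper bound is trivial if $\gamma\ge1$. If $\gamma<1$, then $g''(0)=1$ by~\eqref{eq-dich}, and we write $g=u^2/2+\gamma R$. By~\eqref{eq-gder},
\be\label{eq-R}
|R^{(k)}(u)|\le Ce^{5|u|}\quad(0\le k\le5),\qquad 5R'''(0)+R^{(4)}(0)\ge1 .
\ee
Lemma~\ref{lem-density} and~\eqref{eq-smooth} give $d_K(T,Z)\le d_K(U,Z)\le C\gamma$.

Suppose that the lower bound fails. Then there is a sequence of models, all with the same $K$, and of normal variables $N$, along which $d_K(T,N)/\gamma\to0$. We pass to subsequences freely, and assume that $\rho\to\rho_0>0$.

We first show that $\gamma\to0$. By Lemma~\ref{lem-g} and the Arzel\`a-Ascoli theorem, we may assume that $g\to g_\infty$ in $C^4$ on compact sets. Then $U$ converges in law to a variable $U_\infty$ with density proportional to $e^{-g_\infty}$. The variable $\rho_0U_\infty+\sqrt{1-\rho_0^2}Z'$ is a weak limit of normal variables, so it is normal. Dividing characteristic functions shows that $U_\infty$ is normal too. Hence $g_\infty$ is quadratic, and the last inequality in~\eqref{eq-gder} gives $\gamma\to0$.

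Now~\eqref{eq-R} applies, and we may assume that $R\to R_\infty$ in $C^4$ on compact sets. By Lemma~\ref{lem-density},
$$
(p-\phi)/\gamma\longrightarrow\Psi:=-\bigl(R_\infty-\E[R_\infty(Z)]\bigr)\phi\qquad\text{in }L^1 .
$$
The upper bound gives $d_K(N,Z)=O(\gamma)$. Evaluating the distribution functions at $0$ and $1$ shows that $N$ has mean $O(\gamma)$ and variance $1+O(\gamma)$. So we may also assume that its density $p_N$ satisfies $(p_N-\phi)/\gamma\to P\phi$ in $L^1$, for a polynomial $P$ of degree at most two.

For smooth $f$ of compact support, $(\E f(T)-\E f(N))/\gamma\to0$. Therefore
$$
\int\E\Bigl[f\Bigl(\rho_0u+\sqrt{1-\rho_0^2}\,Z'\Bigr)\Bigr]\Psi(u)\dint u=\int fP\phi .
$$
This is an equality of two finite signed measures. Their Fourier transforms satisfy
$$
\widehat\Psi(\rho_0\xi)\,e^{-(1-\rho_0^2)\xi^2/2}=\tilde P(\xi)\,e^{-\xi^2/2},
$$
with $\tilde P$ a polynomial of degree at most two. Thus $\widehat\Psi(\xi)=\tilde P(\xi/\rho_0)e^{-\xi^2/2}$, and $R_\infty$ is a polynomial of degree at most two. This contradicts the last inequality in~\eqref{eq-R}.
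\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-high}]
For the upper bound we may assume that $\Gamma_n\le1$. By~\eqref{eq-dich} and~\eqref{eq-kappa}, we then have $\gamma=\Gamma_n$ and $s^2=\kappa^2+V_*\asymp\kappa^2$. Proposition~\ref{prop-linear} and Lemma~\ref{lem-rigid} give
$$
d_K(X_n,Z)\le C\bigl(1/\kappa+\sqrt{\gamma/\kappa}+\gamma\bigr)\le C(1/s+\Gamma_n).
$$

For the lower bound, let $d=d_K(S_n,N)$ with $N$ normal. By~\eqref{eq-lin} and~\eqref{eq-kappa},
$$
\E[(S_n-\mu)^2]\le n+\E[\psi(U)^2]\le C\kappa^2 .
$$
By Chebyshev's inequality, half of the mass of $S_n$ sits on at most $C\kappa$ integers. So $S_n$ has an atom of mass at least $c/\kappa$, and $d\ge c/\kappa\ge c/s$. Lemma~\ref{lem-rigid} and Proposition~\ref{prop-linear} now give
$$
c\gamma\le d+C\bigl(1/\kappa+\sqrt{\gamma/\kappa}\bigr)\le C\bigl(d+\sqrt{\gamma d}\bigr).
$$
Hence $d\ge c\gamma\ge c\min\{1,\Gamma_n\}$, which completes the proof of~\eqref{eq-main3}.
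\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}(c)]
For large $n$ we have $y_*=0$, $t_i=0$ and $\delta=1-\theta\to1-\beta/\beta_c>0$. Hence $\chi_n\asymp1$ and $\Gamma_n\asymp\sum_i a_i^4\asymp\E[W_n^4]/n$. Since $\sum_i a_i^4\le1$, the claim follows from Theorem~\ref{thm-high}.
\end{proof}

\section{The critical point, proof of Theorem~\ref{thm-critical}}\label{sec-critical}

Let $h=0$ and $\theta=1$. Then $\beta\E[W_n]=\E[W_n]^2/\E[W_n^2]\ge1/K$, where in part (b) we can take $K=(\tau-1)/(\tau-3)$. So Section~\ref{sec-linear} applies, with $y_*=\mu=0$, $V_*=n$ and
$$
\alpha_i=\frac{w_i}{(\sum_jw_j^4)^{1/4}},\qquad \kappa=\sum_i\alpha_i,\qquad \eta=\frac1\kappa\sum_i\alpha_i^3,\qquad g(u)=\sum_i F(\alpha_iu).
$$
Put $b=\sqrt n/\kappa$ and $\omega=\sum_i\alpha_i^6\le1$. Part (a) of the theorem states that $d_K(S_n/\kappa,Q)\asymp\omega$.

By~\eqref{eq-suma}, $L^{-2}\le b^2\le KL^{-2}$. Since $\sum_i\alpha_i^2=L^2$ and $\sum_i\alpha_i^4=1$, Cauchy-Schwarz gives $n^{-1/2}\le L^{-2}\le\omega$. Therefore
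\be\label{eq-b}
n^{-1/2}\le b^2\le K\omega,\qquad 1/\kappa\le b^3,\qquad \eta\le Cn^{-1/2}\le Cb^2 .
\ee

\begin{lemma}\label{lem-expansion}
We have $d_K(S_n/\kappa,U)\le Cb^2$. If $f$ and its first three derivatives are bounded, then
\be\label{eq-expansion}
\E f(S_n/\kappa)=\E f(U)+\frac{b^2}2\E f''(U)-\frac\eta3\E[U^3f'(U)]+O(b^3),
\ee
where the implied constant depends only on $K$ and on these bounds.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem-g}, $|p'|=|g'|p\le C$. A second order Taylor expansion of the distribution function of $U$ gives $d_K(U+bZ',U)\le Cb^2$. The first claim then follows from Proposition~\ref{prop-linear} and~\eqref{eq-b}.

Let $\Delta=S_n/\kappa-U$. Expanding $\tanh$, and using $0\le n-V(Y)\le L^2U^2$, we find
\begin{align*}
\E[\Delta\mid U]&=\frac1\kappa\sum_i\bigl(\tanh(\alpha_iU)-\alpha_iU\bigr)=-\frac\eta3U^3+O(|U|^5/\kappa),\\
\E[\Delta^2\mid U]&=V(Y)/\kappa^2+O(\eta^2U^6)=b^2+O(U^2/n+\eta^2U^6).
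\end{align*}
Conditional independence also gives $\E[|\Delta|^3\mid U]\le C(b^3+\eta^3|U|^9)$. By~\eqref{eq-b} and Lemma~\ref{lem-g}, all error terms have expectation $O(b^3)$. Taylor's formula for $f(U+\Delta)$ now yields~\eqref{eq-expansion}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-critical}(a)]
From $F''=\tanh^2$ we get, for all $x\in\R$,
\be\label{eq-F}
0\le\frac{x^4}{12}-F(x)\le Cx^6,\qquad \Bigl|\frac{x^4}{12}-F(x)-\frac{x^6}{45}\Bigr|\le Cx^8,
\ee
and $x^4/12-F(x)\ge cx^6$ for $|x|\le1$. Thus $g=u^4/12+\omega R$ with $|R(u)|\le Cu^6$ and $R(1)\le-c$. The upper bound follows from Lemmas~\ref{lem-density} and~\ref{lem-expansion} and~\eqref{eq-b}.

Suppose that $d_K(S_n/\kappa,Q)/\omega\to0$ along a sequence of models with the same $K$. Then $n\to\infty$, because $S_n$ takes only $n+1$ values. Passing to a subsequence, we may assume that $\omega\to\omega_0$, $b\to b_0$, and $g\to g_\infty$ locally uniformly.

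Assume first that $\omega_0>0$. Let $U_\infty$ have the symmetric density proportional to $e^{-g_\infty}$. By Proposition~\ref{prop-linear}, $U_\infty+b_0Z'$ has the law of $Q$. The tails of $Q$ are lighter than those of any Gaussian, so $b_0=0$ and $g_\infty(u)=u^4/12$. This contradicts $g_\infty(1)\le1/12-c\omega_0$.

Assume now that $\omega_0=0$. Since $\sum_i\alpha_i^8\le\omega^{4/3}$, \eqref{eq-F} gives $R(u)\to-u^6/45$. For smooth $f$ of compact support, integration by parts shows that
$$
3\E f''(Q)=\E[Q^3f'(Q)]=\E\bigl[(Q^6/3-3Q^2)f(Q)\bigr].
$$
The polynomials $u^6/3-3u^2$ and $u^6-\E[Q^6]$ are linearly independent. Hence we can choose $f$ such that these expectations vanish and $\Cov(f(Q),Q^6)=1$. For this $f$, the last three terms in~\eqref{eq-expansion} are $o(\omega)$ by~\eqref{eq-b}. Lemma~\ref{lem-density} then gives
$$
\E f(S_n/\kappa)-\E f(Q)=\omega/45+o(\omega),
$$
which is again a contradiction.
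\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-critical}(b)]
The distance is positive for each $n$, so it suffices to consider $n\to\infty$. Let $\nu=1/(\tau-1)\in(1/4,1/2)$ and $H=(\sum_{i\le n}i^{-4\nu})^{1/4}\asymp1$. Then $\alpha_i=i^{-\nu}/H$, and
$$
b^2\asymp n^{2\nu-1}=n^{-\frac{\tau-3}{\tau-1}},\qquad \zeta:=\sum_{i>n}i^{-4\nu}\asymp n^{1-4\nu}=n^{-\frac{5-\tau}{\tau-1}} .
$$
We have $H\kappa=\sum_{i\le n}i^{-\nu}=n^{1-\nu}/(1-\nu)+O(1)$. Multiplying $Q_\tau$ by $1+O(n^{\nu-1})$ changes its distribution function by $O(n^{\nu-1})=o(b^2)$. It therefore suffices to prove that
\be\label{eq-goal}
d_K\bigl(S_n/(H\kappa),Q_\tau\bigr)\asymp b^2+\zeta .
\ee

The density of $U/H$ is proportional to $e^{-g(Hu)}$, and
$$
g(Hu)=g_\tau(u)+\zeta R(u),\qquad R(u)=-\frac1\zeta\sum_{i>n}F(i^{-\nu}u).
$$
By~\eqref{eq-F}, $-u^4/12\le R(u)\le0$ and $R(u)\to-u^4/12$. Lemmas~\ref{lem-density} and~\ref{lem-expansion} give the upper bound in~\eqref{eq-goal}.

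For the lower bound, let $f(u)=-e^{-u^2}$ and apply~\eqref{eq-expansion} to $f(\cdot/H)$. Since $\nu>1/4$, we have $\eta=O(n^{-1/2})=o(b^2)$. Together with Lemma~\ref{lem-density}, this gives
$$
\E f\Bigl(\frac{S_n}{H\kappa}\Bigr)-\E f(Q_\tau)=\frac{b^2}{2H^2}\E f''(Q_\tau)+\frac\zeta{12}\Cov\bigl(f(Q_\tau),Q_\tau^4\bigr)+o(b^2+\zeta).
$$
The functions $f$, $g_\tau$ and $u^4$ are even and strictly increasing in $|u|$. Hence the covariance is positive, and so is $\E f''(Q_\tau)=\E[f'(Q_\tau)g_\tau'(Q_\tau)]$. The two terms cannot cancel, and~\eqref{eq-goal} follows because $\int|f'|=2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBE} Y.~Barhoumi-Andr\'eani, M.~Butzek and P.~Eichelsbacher. A surrogate by exchangeability approach to the Curie-Weiss model. arXiv:2305.06872, 2023.

\bibitem{Bik} A.~Bikelis. Estimates of the remainder term in the central limit theorem. \emph{Litovsk. Mat. Sb.}, 6:323--346, 1966.

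\bibitem{CS} S.~Chatterjee and Q.-M.~Shao. Nonnormal approximation by Stein's method of exchangeable pairs with application to the Curie-Weiss model. \emph{Ann. Appl. Probab.}, 21:464--483, 2011.

\bibitem{ChenShao} L.H.Y.~Chen and Q.-M.~Shao. A non-uniform Berry-Esseen bound via Stein's method. \emph{Probab. Theory Related Fields}, 120:236--254, 2001.

\bibitem{DE} S.~Dommers and P.~Eichelsbacher. Berry-Esseen bounds in the inhomogeneous Curie-Weiss model with external field. \emph{Stochastic Process. Appl.}, 130:605--629, 2020. arXiv:1809.10173.

\bibitem{DGGHP} S.~Dommers, C.~Giardin\`a, C.~Giberti, R.~van der Hofstad and M.L.~Prioriello. Ising critical behavior of inhomogeneous Curie-Weiss models and annealed random graphs. \emph{Comm. Math. Phys.}, 348:221--263, 2016.

\bibitem{Eic} P.~Eichelsbacher. Stein's method for the annealed dilute Curie-Weiss model: Berry-Esseen bounds and a critical crossover. arXiv:2611.35794, 2026.

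\bibitem{EL} P.~Eichelsbacher and M.~L\"owe. Stein's method for dependent random variables occurring in statistical mechanics. \emph{Electron. J. Probab.}, 15:962--988, 2010.

\bibitem{EMN} R.S.~Ellis, J.L.~Monroe and C.M.~Newman. The GHS and other correlation inequalities for a class of even ferromagnets. \emph{Comm. Math. Phys.}, 46:167--182, 1976.

\bibitem{EN} R.S.~Ellis and C.M.~Newman. Limit theorems for sums of dependent random variables occurring in statistical mechanics. \emph{Z. Wahrsch. Verw. Gebiete}, 44:117--139, 1978.

\bibitem{GP} T.M.~Garoni and A.~Perez. Berry-Esseen bounds for high-temperature Ising models. arXiv:2610.25746, 2026.

\bibitem{GGHP} C.~Giardin\`a, C.~Giberti, R.~van der Hofstad and M.L.~Prioriello. Annealed central limit theorems for the Ising model on random graphs. \emph{ALEA Lat. Am. J. Probab. Math. Stat.}, 13:121--161, 2016.

\bibitem{LPRS} J.L.~Lebowitz, B.~Pittel, D.~Ruelle and E.R.~Speer. Central limit theorems, Lee-Yang zeros, and graph-counting polynomials. \emph{J. Combin. Theory Ser. A}, 141:147--183, 2016.

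\bibitem{LDM} S.~Lee, N.~Deb and S.~Mukherjee. Fluctuations in random field Ising models. arXiv:2503.21152, 2025.

\bibitem{LSXX} S.-H.~Liu, Q.-M.~Shao, Y.~Xie and J.-Y.~Xu. Normal approximation for total magnetization in subcritical long-range Ising models. arXiv:2610.22835, 2026.

\bibitem{MS} M.~Michelen and J.~Sahasrabudhe. Central limit theorems and the geometry of polynomials. arXiv:1908.09020, 2019.

\bibitem{SZZ} Q.-M.~Shao, M.~Zhang and Z.-S.~Zhang. Distributional approximation for general Curie-Weiss models with size-dependent inverse temperatures. \emph{Sankhy\=a A}, 88:372--400, 2026.

\end{thebibliography}

\end{document}
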